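\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[totalwidth=17cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{sublemma}[prop]{Sub-Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{q}[prop]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Spherical cone metrics with prescribed holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem, raised by Mondello and Panov, of deciding which unitary
representations of the fundamental group of a punctured sphere are holonomies of
spherical metrics with prescribed cone angles. We show that, when the angles satisfy
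the Gauss-Bonnet inequality, every representation is such a holonomy, except possibly
if it is dihedral or has a finite orbit under the mapping class group. In particular
there is no exception with dense image as soon as seven of the angles are not
multiples of $2\pi$.

When all the angles are less than $2\pi$, the remaining representations are
holonomies too, provided that cone points are allowed to collide. Those collisions
cannot always be avoided, even for representations with dense image.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The holonomy problem for spherical metrics}

A metric of curvature $1$ with cone singularities on the $2$-sphere has a holonomy
representation in $SO(3)$, which lifts canonically to $SU(2)$. Mondello and Panov
\cite{MP1} used this lift to determine the possible cone angles of the metrics with
non-coaxial holonomy. In \cite[Question 1.21]{MP2} they ask for the next step: given the
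angles, which representations occur? They note there that, by Luo's deformation theorem
\cite{Luo} and the ergodicity of the mapping class group \cite{Go2,GX}, the holonomies
form an open dense set of full measure, as soon as there is one. This does not decide
whether any given representation is a holonomy. Questions of the same kind have been
studied for complex projective structures \cite{GKM} and for hyperbolic cone metrics,
see for instance \cite{DT,FM}.

Our aim is to answer this question in genus zero, for arbitrary angles, outside two
explicit classes of representations, and to treat those two classes as well when the
angles are less than $2\pi$.

\subsection{Configurations}

We identify $SU(2)$ with the unit quaternions and $S^2$ with the imaginary unit
quaternions. For $u\in S^2$ and $t\in\R$ we set
$$ e(u,t)=\cos(t/2)+\sin(t/2)\,u~. $$
This element acts on $S^2$, by conjugation, as the counterclockwise rotation of angle
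$t$ about $u$. The action is denoted by a dot.

\begin{defi}
A {\it configuration} with {\it curvatures} $\kappa_1,\dots,\kappa_n\in\R$ is a sequence
$u=(u_1,\dots,u_n)$ of points of $S^2$, its {\it axes}, such that the elements
$U_j=e(u_j,\kappa_j)$ satisfy $U_1\cdots U_n=1$. A {\it Hurwitz move} replaces two
consecutive entries $(u_j,\kappa_j),(u_{j+1},\kappa_{j+1})$ by
$(U_j\cdot u_{j+1},\kappa_{j+1}),(u_j,\kappa_j)$. Two configurations are {\it equivalent}
if they are related by Hurwitz moves, their inverses and a global rotation. We say that
$u$:
\begin{itemize}
\item is {\it coaxial} if the $U_j$ fix a common point of $S^2$,
\item is {\it dihedral} if they preserve a common line of $\R^3$ (this includes the
coaxial case),
\item has {\it finite orbit} if the configurations equivalent to $u$ give only finitely
many tuples $(U_1,\dots,U_n)$ up to conjugation.
\end{itemize}
\end{defi}

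Up to conventions, a configuration is a decorated representation in the sense of
\cite{MP2}, and Hurwitz moves describe the action of the mapping class group. If
$\kappa_j\notin 2\pi\Z$ then $u_j$ is determined by $U_j$.

Let $S$ be an oriented sphere with a spherical metric, with distinct cone points
$p_1,\dots,p_n$ of angles $2\pi-\kappa_1,\dots,2\pi-\kappa_n$. Choose simple arcs
$\gamma_j$ from a base point to the $p_j$, disjoint except at the base point, and leaving
it in clockwise order. Fix a developing map near the base point and continue it along
$\gamma_j$. It sends $p_j$ to a point $u_j\in S^2$. The $u_j$ form a configuration (see
\S\ref{ssc:cone}), and $U_j$ lifts the holonomy of the clockwise loop about $p_j$ defined
by $\gamma_j$.

\begin{defi}
A configuration is {\it geometric} if it is obtained in this way. It is {\it weakly
geometric} if it is equivalent to a configuration which can be cut into blocks of
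consecutive entries, with equal axes within each block, so that replacing each block by
one entry (with the common axis and the sum of the curvatures) gives a geometric
configuration.
\end{defi}

So ``weakly geometric'' means that several of the $p_j$ may sit at the same point of $S$,
where their curvatures add up. In both cases the area of $S$ is $4\pi-\sum_j\kappa_j$, so
that the Gauss-Bonnet inequality $\sum_j \kappa_j<4\pi$ is necessary.

\subsection{The main results}

Our first result is that, apart from some very special representations, this necessary
condition is sufficient.

\begin{thm}\label{tm:main}
Let $u$ be a configuration with $\kappa_j<2\pi$ for all $j$ and $\sum_j\kappa_j<4\pi$. At
least one of the following holds:
\begin{enumerate}
\item $u$ is geometric,
\item $u$ is dihedral,
\item $u$ has finite orbit.
\end{enumerate}
\end{thm}

The finite orbits are classified, by work of Lisovyy and Tykhyy \cite{LT}, Lam, Landesman
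and Litt \cite{LLL}, and Bronstein and Maret \cite{BM}. One outcome of this classification,
completed in \cite{BM}, is that a Zariski dense representation of a punctured sphere group
in $SL(2,{\mathbb C})$, with at least seven non-central local monodromies, has infinite
orbit. This is used only to deduce the next statement from Theorem \ref{tm:main}.

\begin{cor}
Suppose that $\kappa_j<2\pi$ for all $j$, that at least seven of the $\kappa_j$ are not in
$2\pi\Z$, and that the $U_j$ generate a dense subgroup of $SU(2)$. Then $u$ is geometric if
and only if $\sum_j\kappa_j<4\pi$.
\end{cor}

Our second result concerns convex metrics, and has no exception.

\begin{thm}\label{tm:convex}
A configuration with all $\kappa_j\in(0,2\pi)$ is weakly geometric if and only if
$\sum_j\kappa_j<4\pi$.
\end{thm}

We give in \S\ref{ssc:example} configurations with four positive curvatures and dense
image which satisfy the Gauss-Bonnet inequality and are not geometric. So case (3) cannot
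be removed from Theorem \ref{tm:main}, nor the word ``weakly'' from Theorem
\ref{tm:convex}.

\subsection{Interpretation and methods}

The developing map of a spherical cone metric is the ratio of two solutions of a second
order Fuchsian equation. In those terms, Theorem \ref{tm:main} realizes a unitary
representation as the projective monodromy of an equation with prescribed exponent
differences $1-\kappa_j/2\pi$ and no additional singular point. The positions of the
singular points are not prescribed.

The proof of Theorem \ref{tm:main} rests on the density of the infinite, non-dihedral
orbits (Proposition \ref{pr:dense}). For four punctures the density of infinite orbits is
due to Cantat and Loray \cite{CL}. Previte and Xia \cite{PX} proved a density theorem in
positive genus, and Bouilly, Faraco and Maret \cite{BFM} proved one for Deroin-Tholozan
representations. Golsefidy and Tamam \cite{GoT} have closely related results on the Zariski
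closures of orbits. We give a short direct proof, which does not use those results but
shares with them the use of Goldman's twist flows.

Finite orbits are out of reach of such arguments. For them we maximize
$|u_1+\dots+u_n|$ over the orbit, and show that a polygon attached to a maximum is embedded
and folds up into the required surface. This polygon is a star unfolding, and its relation
with a Voronoi diagram goes back, for Euclidean polyhedra, to Aronov and O'Rourke \cite{AO}.

\subsection{The remaining cases}

We do not determine exactly which configurations are geometric in cases (2) and (3). In
case (2) the angles are known to satisfy additional constraints, see Eremenko \cite{Ere}
and Gendron and Tahar \cite{GeT}. Case (3) contains the representations with finite image,
for which the question is an instance of the Hurwitz existence problem for branched covers.

\section{Configurations}

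\subsection{Sliding}

Given a configuration, we write $G_k=U_1\cdots U_k$, so that $G_0=G_n=1$. A {\it block} is
a non-empty set of consecutive entries, and its {\it product} is the product of the
corresponding $U_j$.

\begin{lemma}\label{lm:slide}
The following operations are compositions of Hurwitz moves and their inverses.
\begin{enumerate}
\item Moving the $k$-th entry to the place just after the $j$-th one ($0\leq j\leq n$), its
axis becoming $G_j^{-1}G_k\cdot u_k$ and the other axes being unchanged.
\item Moving an entry to any place, changing only the axes of the entries that it passes.
\item Permuting cyclically a block with product $\pm1$, for instance the whole
configuration, without changing any axis.
\end{enumerate}
\end{lemma}

\begin{proof}
A Hurwitz move and its inverse both exchange two consecutive entries. One of them keeps the
first axis and rotates the second, and the other does the opposite. Iterating gives (1) and
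(2). For (3), move the first entry of the block to its end as in (1). If this entry is
$(u_k,\kappa_k)$, its axis is rotated by $\pm U_k$, so it does not change.
\end{proof}

In particular any two entries can be brought to the first two places without changing their
axes. We can also keep the axis of a given third entry. For this, permute cyclically so that
one of the two entries comes first and the other comes before the third, and apply (2).

\subsection{The configuration of a cone sphere}\label{ssc:cone}

We recall from \cite[\S2.1]{MP1} why the axes of a cone sphere $S$ satisfy
$U_1\cdots U_n=1$. Choose a vector field on $S$ with a single zero, of index $2$, at a
regular point away from the arcs. Developing the corresponding unit field along a loop
gives a path in $T^1S^2\simeq SO(3)$, which lifts to $SU(2)$. Along a small clockwise circle
about $p_j$, the radial direction is rotated about $u_j$ by $-(2\pi-\kappa_j)$, and the
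field turns by $2\pi$ with respect to it. So the lift is $e(u_j,\kappa_j)$. Around the zero
the field turns by $4\pi$, so the lift is $1$, and the relation follows.

\begin{lemma}\label{lm:open}
A configuration equivalent to a geometric one is geometric. The geometric configurations
form an open subset of the space of configurations with given curvatures.
\end{lemma}

\begin{proof}
Hurwitz moves correspond to changes of the system of arcs, and rotations to changes of the
developing map. This proves the first point.

The second point is a form of the theorem of \cite{Luo}, and is elementary here. Let $S$
realize $u$. Triangulate $S$ by small geodesic triangles, with the $p_j$ among the vertices,
and lift the triangulation to the completed universal cover of $S\setminus\{p_1,\dots,p_n\}$.
Let $u'$ be close to $u$, and let $\rho'$ be the corresponding representation. Define a
$\rho'$-equivariant map from the vertices to $S^2$ as follows. The lift of $p_j$ given by
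$\gamma_j$ is sent to $u'_j$, which is fixed by the image of its stabilizer. For every other
vertex of $S$, one chosen lift keeps its developed position. There are finitely many orbits
of triangles, so they all remain non-degenerate and positively oriented, and they glue to a
new spherical metric on $S$. Its angle at each vertex is close to the old one and, by
equivariance, congruent to it modulo $2\pi$. So the angles are unchanged, and the new metric
realizes $u'$.
\end{proof}

\subsection{Length inequalities}

In the unit sphere $SU(2)$, the element $e(u,t)$ is joined to $1$ by a geodesic of length
$|t|/2$. A product of such elements is therefore joined to $1$ by a broken geodesic whose
length is the sum of those lengths.

\begin{lemma}\label{lm:exist}
Let $\kappa_j<2\pi$ with $\sum_j\kappa_j<4\pi$. If there is a non-coaxial configuration with
those curvatures, then there is one which is non-coaxial and geometric.
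\end{lemma}

\begin{proof}
By the existence theorem of \cite{MP1}, there is a spherical cone sphere with angles
$2\pi-\kappa_j>0$ and non-coaxial holonomy as soon as $\sum_j\kappa_j<4\pi$ and
$$ \sum_j|\kappa_j+2\pi m_j|>2\pi \quad\mbox{for all } m\in\Z^n \mbox{ with odd sum.} $$
Let $u$ be a non-coaxial configuration. The product of the
$e(u_j,\kappa_j+2\pi m_j)=(-1)^{m_j}U_j$ is $-1$. So there is a broken geodesic from $1$ to
$-1$, of length $\frac12\sum_j|\kappa_j+2\pi m_j|$, whose vertices are the $G_k$ up to sign.
Its length is at least $\pi$. If it were equal to $\pi$, all $G_k$ would lie on a great
circle through $1$, that is, in a one-parameter subgroup, and $u$ would be coaxial.
\end{proof}

\begin{lemma}\label{lm:convex}
Let $u$ be a configuration with all $\kappa_j\in(0,2\pi)$ and $\sum_j\kappa_j<4\pi$.
\begin{enumerate}
\item No block has product $-1$.
\item If $u_1=u_2$, then $\kappa_1+\kappa_2<2\pi$.
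\item If $u$ is dihedral, then it has finite orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
If a block has product $-1$, so does its complement, which is a block after a cyclic
permutation. Both then have total curvature at least $2\pi$, and this is impossible.

If $u_1=u_2$ and $\kappa_1+\kappa_2\geq2\pi$, then $U_1U_2$ is at distance
$(4\pi-\kappa_1-\kappa_2)/2$ from $1$. This is more than $(\kappa_3+\dots+\kappa_n)/2$, so
$U_3\cdots U_n$ cannot be its inverse.

If all $U_j$ preserve a line $L$, each of them is either a rotation about $L$ or a half-turn
about an axis orthogonal to $L$. The number of entries of the second kind is even and each
has curvature $\pi$, so this number is $0$ or $2$. The other axes are on $L$. When there are
two such half-turns, the relation $U_1\cdots U_n=1$ leaves finitely many possibilities for the
angle between their axes. The same applies to all configurations equivalent to $u$, and (3)
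follows.
\end{proof}

\section{Infinite orbits}

In this section the $\kappa_j$ are any real numbers not in $2\pi\Z$.

\subsection{The twist flows}

Let $M$ be the space of non-coaxial configurations, up to rotation, whose curvatures are the
$\kappa_j$ in some order. For each order we get a real analytic manifold, the irreducible
part of a relative character variety. Hurwitz moves act on $M$ by analytic diffeomorphisms,
and the dihedral configurations form a closed invariant subset. The functions
$$ g_{ab}=\langle u_a,u_b\rangle $$
determine a point of $M$ up to finite ambiguity, and
\begin{equation}\label{eq:trace}
\re(U_1U_2)=\cos(\kappa_1/2)\cos(\kappa_2/2)-\sin(\kappa_1/2)\sin(\kappa_2/2)\,g_{12}~.
\end{equation}

Where $U_1U_2\neq\pm1$ we write $U_1U_2=e(m,\gamma)$, with $\gamma\in(0,2\pi)$. The {\it twist
flow} $\tau_t$ rotates $u_1$ and $u_2$ about $m$ by the angle $t$, and keeps the other axes.
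The square of the first Hurwitz move is $\tau_\gamma$. Note that if $u_1\neq\pm u_2$, then
neither $u_1$ nor $u_2$ is equal to $\pm m$.

We use the following results of Goldman \cite{Go1,Go2}, see also \cite{GX}.
\begin{itemize}
\item $M$ has a symplectic form which is invariant under the Hurwitz moves.
\item Where $\tau_t$ is defined, its generator and the Hamiltonian vector field of
$\re(U_1U_2)$, or equivalently of $g_{12}$, differ by a nowhere vanishing factor.
\item For each order of the curvatures, the pure mapping class group acts ergodically for the
symplectic measure.
\end{itemize}

\subsection{Density}

\begin{prop}\label{pr:dense}
If $u$ is not dihedral and has infinite orbit, then its equivalence class is dense in $M$.
\end{prop}

Let $Z$ be the closure in $M$ of the class of $u$. We call {\it admissible} a connected, real
analytic submanifold of $M$ which is contained in $Z$ and has no dihedral point. Hurwitz moves
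send admissible submanifolds to admissible submanifolds. We need three auxiliary statements.

\begin{sublemma}\label{slm:curve}
There is an admissible submanifold of positive dimension.
\end{sublemma}

\begin{proof}
Some $g_{ab}$ takes infinitely many values on the class of $u$. By Lemma \ref{lm:slide} so does
$g_{12}$, and therefore so does $\re(U_1U_2)$. All those values lie in the field generated by the
coordinates of the initial quaternions $U_j$. This field is finitely generated, so its algebraic
elements form a number field, and it contains only finitely many numbers $\cos(\pi r)$ with
$r\in\Q$. The condition $u_1=\pm u_2$ also allows only finitely many values of $\re(U_1U_2)$, as
does the condition that $u_3,\dots,u_n$ are all on one line.

So the class contains a configuration $v$ for which $\gamma/\pi$ is irrational, $v_1\neq\pm m$,
and $v_j\neq\pm m$ for some $j\geq3$. The points $\tau_{k\gamma}(v)$, $k\in\Z$, are dense in the
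curve $t\mapsto\tau_t(v)$, so this curve lies in $Z$. The analytic function $g_{1j}$ is not
constant on it, and it has no dihedral point for $t$ small. It therefore contains an admissible
arc.
\end{proof}

From now on $V$ is an admissible submanifold of maximal dimension.

\begin{sublemma}\label{slm:tangent}
If $g_{ab}$ is not constant on $V$, then its Hamiltonian vector field is tangent to $V$.
\end{sublemma}

\begin{proof}
By Lemma \ref{lm:slide} we can suppose that $\{a,b\}=\{1,2\}$. By (\ref{eq:trace}) and
analyticity, the flow is defined on an open dense subset $V'$ of $V$, and $\gamma/\pi$ is
irrational on a dense subset of $V'$. As above, $\tau_t(v)\in Z$ for all $t$ and all $v$ in this
dense subset, hence for all $v\in V'$. If the flow were not tangent to $V$ at a point of $V'$, it
would sweep out, near this point, an admissible submanifold of larger dimension. So the
Hamiltonian field is tangent to $V$ along $V'$, and by continuity along $V$.
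\end{proof}

\begin{sublemma}\label{slm:third}
Let $a,b,c$ be distinct. If $g_{ab}$ is not constant on $V$ while $g_{ac}$ is, then $U_a$ and $U_b$
are half-turns, and $u_c$ is orthogonal to $u_a$ and $u_b$ at all points of $V$.
\end{sublemma}

\begin{proof}
Again we can suppose that $\{a,b\}=\{1,2\}$, since this can be arranged without changing $u_a,u_b$
and $u_c$. Consider a non-empty connected open subset of $V$ on which $u_a\neq\pm u_b$. By
Sub-Lemma \ref{slm:tangent}, the flow keeps its points in $V$ for small times. So rotating $u_a$
about $m$ does not change $\langle u_a,u_c\rangle$. As $u_a\neq\pm m$, this forces $u_c=\pm m$.
Consequently $h=\langle u_a,m\rangle=\pm g_{ac}$ is constant on this open set.

The quaternions $U_b$ and $U_a^{-1}e(m,\gamma)$ have the same real part, that is,
$$ \cos(\kappa_b/2)=\cos(\kappa_a/2)\cos(\gamma/2)+h\sin(\kappa_a/2)\sin(\gamma/2)~. $$
This holds for all $\gamma$ in an interval, because $g_{ab}$ is not constant. Hence
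$\cos(\kappa_a/2)=\cos(\kappa_b/2)=0$, so $U_a$ and $U_b$ are half-turns. The axis $m=\pm u_c$ of
their product is then orthogonal to $u_a$ and $u_b$. This extends to $V$ by analyticity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:dense}]
We first reduce to the case where, at some point of $V$, the axes span $\R^3$. Suppose that at a
point of $V$ they span only a plane $P$. The $U_j$ are not all half-turns, since they would then
preserve $P^\perp$. After a cyclic permutation, $U_1$ is not a half-turn. Let $j$ be the first index
with $u_j\neq\pm u_1$. There is another such index $k>j$, since otherwise the relation
$U_1\cdots U_n=1$ would make $U_j$ a rotation about $u_1$. Move the first entry to the place just
before the $j$-th one, which changes no axis, and apply a Hurwitz move to those two entries. The
new configuration has among its axes $u_1$ and $u_k$, which span $P$, and $U_1\cdot u_j\notin P$. We
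replace $V$ by its image under those moves.

Next we show that none of the $g_{ab}$, $a\neq b$, is constant on $V$. At least one is not constant,
because $\dim V>0$. So it is enough to rule out that $g_{ab}$ is not constant while $g_{ac}$ is, for
distinct $a,b,c$. In that case, choose a point of $V$ where $u_a\neq\pm u_b$. By Sub-Lemma
\ref{slm:third}, $U_a,U_b$ and $U_c$ preserve the line $\R u_c$. The point is not dihedral, so some
$U_d$ does not preserve this line. There are two possibilities.
\begin{enumerate}
\item $g_{ad}$ is constant on $V$. Sub-Lemma \ref{slm:third}, applied to $(a,b,d)$, shows that $u_d$
is orthogonal to $u_a$ and $u_b$, so that $u_d=\pm u_c$.
\item $g_{ad}$ is not constant on $V$. Sub-Lemma \ref{slm:third}, applied to $(a,d,c)$, shows that
$U_d$ is a half-turn whose axis is orthogonal to $u_c$.
\end{enumerate}
In both cases $U_d$ preserves $\R u_c$, a contradiction.

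By Sub-Lemma \ref{slm:tangent}, the Hamiltonian fields of all the $g_{ab}$ are therefore tangent to
$V$. At a point where the axes span $\R^3$, a first-order deformation of the axes which preserves
their scalar products is an infinitesimal rotation. So the $dg_{ab}$ span the cotangent space of $M$
at this point, and the Hamiltonian fields span the tangent space. It follows that $V$ is open in $M$.

So the closed invariant set $Z$ has non-empty interior, and by invariance this holds for each order
of the curvatures. By ergodicity its complement has measure zero. Being open, this complement is
empty.
\end{proof}

\section{Finite orbits}

In this section all $\kappa_j$ are in $(0,2\pi)$, and their sum is less than $4\pi$.

\subsection{Unfoldings}

Let $u$ be a configuration, and let $x\in S^2$ be distinct from all $\pm u_k$. We set
$$ x_k=G_k\cdot x~,\qquad y_k=G_k\cdot u_k=G_{k-1}\cdot u_k~. $$
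Then $x_n=x_0=x$, and $x_k$ is the image of $x_{k-1}$ by the rotation of angle $\kappa_k$ about
$y_k$. Let $A_k$ be the path from $x_{k-1}$ to $x_k$ made of the two minimizing segments
$[x_{k-1},y_k]$ and $[y_k,x_k]$. Their common length is in $(0,\pi)$.

\begin{defi}
The {\it unfolding} of $u$ from $x$ is the oriented closed curve $\Gamma=A_1A_2\cdots A_n$. Its $k$-th
{\it sector} is the open set of directions at $x$ swept when turning clockwise from the direction of
$u_k$ to that of $u_{k+1}$, with indices modulo $n$.
\end{defi}

At $y_k$ the angle on the left of $\Gamma$ is $2\pi-\kappa_k$. At $x_k$ the corner on the left of
$\Gamma$ is the image by $G_k$ of the $k$-th sector.

\begin{lemma}\label{lm:unfold}
Suppose that $\Gamma$ is a simple closed curve. Then $u$ is geometric, the sectors are pairwise
disjoint, and the disk on the right of $\Gamma$ has area $K=\sum_k\kappa_k$.
\end{lemma}

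\begin{proof}
Let $\Omega$ be the closed disk on the left of $\Gamma$. For each $k$, glue $[x_{k-1},y_k]$ to
$[x_k,y_k]$ by the rotation about $y_k$. The result is a spherical cone sphere $S$, with angle
$2\pi-\kappa_k$ at $y_k$. The $x_k$ become a single point, whose angle is the sum of the angles of the
sectors. This sum is $2\pi r$ for an integer $r\geq1$. The maps $G_k^{-1}$, applied to the corners of
$\Omega$, fit together into a developing map near this point. It sends the glued sides to the segments
$[x,u_k]$, and those sides leave the point in clockwise order.

By the Gauss-Bonnet formula, $\Omega$ has area $4\pi-K+2\pi(r-1)$. This is less than $4\pi$, and
$K<4\pi$, so $r\leq2$. The relation of \S\ref{ssc:cone}, applied to $S$ with its additional point of
curvature $2\pi(1-r)$, reads $(-1)^{r-1}U_1\cdots U_n=1$. So $r$ is odd, and $r=1$. Thus the additional
point is regular and $S$ realizes $u$, the sectors go once around $x$, and $\Omega$ has area $4\pi-K$.
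\end{proof}

A block with product $1$ is itself a configuration. Its unfolding from $x$ is, up to a rotation, the
corresponding part of $\Gamma$. So Lemma \ref{lm:unfold} also applies to such blocks.

\subsection{Extremal configurations}

\begin{prop}\label{pr:finite}
Let $n\geq3$. Suppose that $u$ has finite orbit, and that no configuration equivalent to $u$ has two
equal axes. Then $u$ is geometric.
\end{prop}

The class of $u$ is a finite union of orbits of $SO(3)$. So we can suppose that $u$ maximizes the norm
of
$$ s=u_1+\dots+u_n $$
in its class. Choose $x\in S^2$ such that $s=|s|x$. We call {\it rearrangement} a configuration
equivalent to $u$ which has the same entries in some order. Rearrangements have the same sum $s$, so the
next two statements apply to all of them, with the same $x$.

\begin{sublemma}\label{slm:voronoi}
For all $j$ and $k$,
$$ \langle x_j,y_k\rangle\leq\langle x,u_k\rangle=\langle x_{k-1},y_k\rangle=\langle x_k,y_k\rangle~, $$
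and equality in the first inequality implies that $G_j^{-1}\cdot y_k=u_k$.
\end{sublemma}

\begin{proof}
Let $w=G_j^{-1}\cdot y_k$, so that $\langle x_j,y_k\rangle=\langle x,w\rangle$. By Lemma \ref{lm:slide}
(1), there is an equivalent configuration whose axes have sum $s+w-u_k$. By maximality,
$$ 2|s|\,\langle x,w-u_k\rangle+|w-u_k|^2\leq0~. $$
So either $w=u_k$ or $\langle x,w\rangle<\langle x,u_k\rangle$.
\end{proof}

\begin{sublemma}\label{slm:graph}
\begin{enumerate}
\item No $u_k$ is equal to $\pm x$, and the $y_k$ are distinct.
\item If $x_j=x_l$ with $j<l$, then $U_{j+1}\cdots U_l=1$.
\item Each $A_k$ is an embedded arc, with no $x_j$ in its interior. Two of those arcs can meet only at
their endpoints.
\end{enumerate}
\end{sublemma}

\begin{proof}
Suppose that $u_k=\pm x$, with $k<n$. Then $x_{k-1}=x_k$. The equality case of Sub-Lemma
\ref{slm:voronoi}, for $x_{k-1}$ and $y_{k+1}$, gives $U_k\cdot u_{k+1}=u_{k+1}$, so that
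$u_{k+1}=\pm x$. If one axis is $\pm x$, we can put it first by a cyclic permutation, and we conclude that
all axes are $\pm x$. Since $n\geq 3$, two of them are equal, which is excluded. If $y_k=y_l$ with $k<l$,
moving the $l$-th entry just after the $k$-th one gives it the axis $G_k^{-1}\cdot y_l=u_k$, which is
excluded too. This proves (1).

If $x_j=x_l$, the equality case for $x_j$ and $y_l$ shows that $G_j^{-1}G_l$ fixes $u_l$. It also fixes
$x\neq\pm u_l$, so it is $\pm1$. By Lemma \ref{lm:convex} it is $1$.

For (3), let $X$ be the set of the points $x_j$. The open Voronoi cell of $z\in X$ is the set of points of
$S^2$ which are strictly closer to $z$ than to the other points of $X$. By (1), $x_{k-1}\neq x_k$. By
Sub-Lemma \ref{slm:voronoi}, both are points of $X$ nearest to $y_k$. So $y_k$ is in no open cell, while
the half-open segments $[x_{k-1},y_k)$ and $[x_k,y_k)$ lie in the open cells of $x_{k-1}$ and $x_k$.
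Segments starting from different points of $X$ can therefore meet only at a common endpoint $y_k$. Two
segments starting from the same point end at different $y_k$. If they had another point in common, one
would contain the other, and the end of the shorter one would be in an open cell. This proves (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:finite}]
If $x_1,\dots,x_n$ are distinct, then $\Gamma$ is simple by Sub-Lemma \ref{slm:graph}, and Lemma
\ref{lm:unfold} concludes. Suppose that they are not. Then $u$ has a proper block with product $1$. Among
all rearrangements and all their proper blocks with product $1$, choose one with the least total
curvature, $K$. After a cyclic permutation, it consists of the first $p$ entries, where $2\leq p<n$.

The points $x_1,\dots,x_p$ are distinct, since a repetition would give a smaller block. So
$\Gamma_0=A_1\cdots A_p$ is a simple closed curve. By Lemma \ref{lm:unfold}, the open disk $H$ on its right
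has area $K$, and the $p$ sectors of the block are disjoint. One of those sectors does not contain the
direction of $u_{p+1}$. By Lemma \ref{lm:slide} (3) we can permute the block cyclically so that this sector
is the last one. The result is again a rearrangement, to which all of the above applies.

Now the corner on the left of $\Gamma_0$ at $x_p=x$ is this last sector. The arc $A_{p+1}$ leaves $x$ in the
direction of $y_{p+1}=u_{p+1}$. This direction is not in the sector, and it is not along $\Gamma_0$ by
Sub-Lemma \ref{slm:graph} (3). So $A_{p+1}$ enters $H$.

Let $l$ be the smallest index such that $x_l=x_j$ for some $j$ with $1\leq j<l$. Since $x_n=x_p$, we have
$p<l\leq n$. The curve $\Gamma'=A_{j+1}\cdots A_l$ is simple and closed. The points $x_{p+1},\dots,x_{l-1}$
are not on $\Gamma_0$, so the interiors of $A_{p+1},\dots,A_l$ lie in $H$. Thus $\Gamma'$ is contained in the
closure of $H$, and it meets $H$. One of the two disks that it bounds is therefore contained in $H$, and has
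area less than $K$.

On the other hand, $\Gamma'$ corresponds to a proper block with product $1$, of total curvature $K'$ say. By
Lemma \ref{lm:unfold}, the two disks have areas $K'$ and $4\pi-K'$. By minimality, $K'\geq K$. The
complementary entries form, after a cyclic permutation, another proper block with product $1$, so that
$4\pi-K'>\sum_k\kappa_k-K'\geq K$. This is a contradiction.
\end{proof}

\section{Geometrization}

We can now prove the two theorems, and then show that their exceptions do occur.

\subsection{Arbitrary angles}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Suppose that $u$ is not dihedral and has infinite orbit. The group generated by the $U_j$ is then infinite
and preserves no line, so it is dense in $SU(2)$. We claim that the closure of the class of $u$ contains all
non-coaxial configurations with the same curvatures.

If no $\kappa_j$ is in $2\pi\Z$, this is Proposition \ref{pr:dense}. In general, call {\it central} the entries
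with $\kappa_j\in2\pi\Z$, for which $U_j=\pm1$. By Lemma \ref{lm:slide} (2), a central entry can be moved
anywhere without changing any axis. The other entries have product $\pm1$. They form a configuration $u'$
after adding $2\pi$, if necessary, to one of their curvatures, and this does not affect the action of Hurwitz
moves on the axes. Proposition \ref{pr:dense} applies to $u'$. Moreover, by Lemma \ref{lm:slide} (1), the axis
of any one central entry can be replaced by its image under any $U_i^{\pm1}$, with all other axes unchanged. As
the group is dense, the closure of the class of $u$ contains every configuration equivalent to $u'$, completed
by arbitrary central axes. The claim follows.

By Lemma \ref{lm:exist}, one of those non-coaxial configurations is geometric. By Lemma \ref{lm:open}, it has a
neighborhood made of geometric configurations. This neighborhood meets the class of $u$, so $u$ is geometric.
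\end{proof}

\subsection{Angles less than $2\pi$}

\begin{proof}[Proof of Theorem \ref{tm:convex}]
We have seen that the inequality is necessary. For the converse we argue by induction on $n$. There is no
configuration with $n=1$. If $n=2$, then $u_2=-u_1$ and $\kappa_1=\kappa_2$, and $u$ is realized by gluing the
two sides of a lune of angle $2\pi-\kappa_1$. For $n\geq3$ there are three cases.
\begin{enumerate}
\item $u$ has infinite orbit. It is not dihedral by Lemma \ref{lm:convex} (3), so it is geometric by Theorem
\ref{tm:main}.
\item $u$ has finite orbit, and no equivalent configuration has two equal axes. Then $u$ is geometric by
Proposition \ref{pr:finite}.
\item Some equivalent configuration has two equal axes. By Lemma \ref{lm:slide} we can suppose that $u_1=u_2$,
and then $\kappa_1+\kappa_2<2\pi$ by Lemma \ref{lm:convex} (2). Replace the first two entries by
$(u_1,\kappa_1+\kappa_2)$. By induction the new configuration is weakly geometric. Each Hurwitz move on it is
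induced by moves on $u$ in which the two merged entries travel together. So $u$ is weakly geometric.\qedhere
\end{enumerate}
\end{proof}

\subsection{Unavoidable collisions}\label{ssc:example}

The following examples have mapping class group orbits with at most two points. Such orbits are well known in
the theory of the Painlev\'e VI equation \cite{CL,LT}.

Let $b\in(0,\pi)$ with $b/\pi$ irrational, and let $B=e(w,b)$ for some $w\in S^2$. Let $J\in S^2$ be neither
parallel nor orthogonal to $w$. Since $J^2=-1$, the four elements
$$ U_1=U_2=B~,\qquad U_3=B^{-1}J~,\qquad U_4=-JB^{-1} $$
have product $1$, and $\tr U_4=-\tr U_3$. They define a configuration $u$ with curvatures $(b,b,a,2\pi-a)$, for
some $a\in(0,2\pi)$. The total curvature is $2\pi+2b<4\pi$. The group is dense in $SU(2)$, because $B$ has
infinite order and $J$ does not preserve its axis.

\begin{prop}
This configuration is not geometric.
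\end{prop}

\begin{proof}
Set $\beta=\tr U_1$ and $\alpha=\tr U_3$, and consider the coordinates $\xi=\tr(U_1U_2)=\tr(U_3U_4)$,
$\eta=\tr(U_2U_3)$ and $\zeta=\tr(U_1U_3)$. For the boundary traces $(\beta,\beta,\alpha,-\alpha)$, the pure
mapping class group acts by compositions of the three involutions
$$ \xi\mapsto\beta^2-\alpha^2-\eta\zeta-\xi~,\qquad \eta\mapsto-\xi\zeta-\eta~,\qquad
\zeta\mapsto-\xi\eta-\zeta~, $$
each of which fixes the other two coordinates, see \cite{CL}. The coordinates of $u$ are $(\beta^2-2,0,0)$. So
on its orbit $\xi$ takes at most two values, $\beta^2-2$ and $2-\alpha^2$. By formula (\ref{eq:trace}) and its
analog for $U_3U_4$, the first value means that $u_1=u_2$, and the second that $u_3=-u_4$.

Suppose that $u$ is realized by a surface $S$. It has four cone points, with angles less than $2\pi$. By
Alexandrov's theorem in $S^3$ (see \cite{Ale,LuT}), $S$ is isometric to the boundary of a tetrahedron, or to a
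doubly covered convex quadrilateral, contained in an open hemisphere and with the $p_j$ as vertices. In both
cases $S$ contains disjoint geodesic arcs from $p_1$ to $p_2$ and from $p_3$ to $p_4$, with lengths in
$(0,\pi)$. (For a quadrilateral, they are either two opposite sides or two diagonals on different sheets.) Choose
the $\gamma_j$ so that $\gamma_1^{-1}\gamma_2$ and $\gamma_3^{-1}\gamma_4$ are homotopic to those arcs. This gives
a point of the orbit for which $\langle u_1,u_2\rangle$ and $\langle u_3,u_4\rangle$ are the cosines of the two
lengths. They are both in $(-1,1)$, a contradiction.
\end{proof}

\section{Further questions}

Theorem \ref{tm:main} reduces the holonomy problem in genus zero to dihedral representations and finite orbits,
and the last example shows that the answer for finite orbits depends on more than the Gauss-Bonnet inequality.

\begin{q}
Which of the finite orbits with dense image are geometric, and for which angles?
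\end{q}

In our examples the total curvature is larger than $2\pi$, and it can be arbitrarily close to $2\pi$. This
suggests a more precise question for convex metrics.

\begin{q}
Is every non-coaxial configuration with positive curvatures of sum at most $2\pi$ geometric?
\end{q}

One can also ask whether the extremal argument of Section 4 has a version for angles larger than $2\pi$. The
unfolding would then have to bound an immersed disk rather than an embedded one, and the Voronoi diagram does not
seem to provide this.

\begin{thebibliography}{99}

\bibitem{Ale} A. D. Alexandrov. {\it Convex polyhedra}. Springer, 2005.

\bibitem{AO} B. Aronov and J. O'Rourke. Nonoverlap of the star unfolding. {\it Discrete Comput. Geom.} 8 (1992),
219--250.

\bibitem{BFM} Y. Bouilly, G. Faraco and A. Maret. Mapping class group orbit closures for Deroin-Tholozan
representations. Preprint, 2024.

\bibitem{BM} S. Bronstein and A. Maret. Tykhyy's conjecture on finite mapping class group orbits. Preprint, 2024.

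\bibitem{CL} S. Cantat and F. Loray. Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI
equation. {\it Ann. Inst. Fourier} 59 (2009), 2927--2978.

\bibitem{DT} B. Deroin and N. Tholozan. Holonomies of hyperbolic surfaces with one branch point. arXiv:2610.42079.

\bibitem{Ere} A. Eremenko. Co-axial monodromy. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.} 20 (2020), 619--634.

\bibitem{FM} A. Fenyes and A. Maret. The geometry of Deroin-Tholozan representations. arXiv:2312.09199.

\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden. The monodromy groups of Schwarzian equations on closed Riemann
surfaces. {\it Ann. of Math.} 151 (2000), 625--704.

\bibitem{GeT} Q. Gendron and G. Tahar. Dihedral monodromy of cone spherical metrics. arXiv:2112.00594.

\bibitem{Go1} W. M. Goldman. Invariant functions on Lie groups and Hamiltonian flows of surface group
representations. {\it Invent. Math.} 85 (1986), 263--302.

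\bibitem{Go2} W. M. Goldman. Ergodic theory on moduli spaces. {\it Ann. of Math.} 146 (1997), 475--507.

\bibitem{GX} W. M. Goldman and E. Z. Xia. Ergodicity of mapping class group actions on $SU(2)$-character varieties.
In {\it Geometry, rigidity, and group actions}, Univ. Chicago Press, 2011, 591--608.

\bibitem{GoT} A. S. Golsefidy and N. Tamam. Closure of orbits of the pure mapping class groups in the character
variety. {\it Proc. Natl. Acad. Sci. USA} 122 (2025).

\bibitem{LLL} Y. H. J. Lam, A. Landesman and D. Litt. Finite braid group orbits on $SL_2$-character varieties.
Preprint, 2023.

\bibitem{LT} O. Lisovyy and Y. Tykhyy. Algebraic solutions of the sixth Painlev\'e equation. {\it J. Geom. Phys.} 85
(2014), 124--163.

\bibitem{Luo} F. Luo. Monodromy groups of projective structures on punctured surfaces. {\it Invent. Math.} 111
(1993), 541--555.

\bibitem{LuT} F. Luo and G. Tian. Liouville equation and spherical convex polytopes. {\it Proc. Amer. Math. Soc.} 116
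(1992), 1119--1129.

\bibitem{MP1} G. Mondello and D. Panov. Spherical metrics with conical singularities on a $2$-sphere: angle
constraints. {\it Int. Math. Res. Not.} (2016), 4937--4995. arXiv:1505.01994.

\bibitem{MP2} G. Mondello and D. Panov. On decorated representation spaces associated to spherical surfaces.
arXiv:2305.07160.

\bibitem{PX} J. P. Previte and E. Z. Xia. Topological dynamics on moduli spaces II. {\it Trans. Amer. Math. Soc.} 354
(2002), 2475--2494.

\end{thebibliography}

\end{document}
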